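\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\Spin{\operatorname{Spin}}
\def\SL{\operatorname{SL}}
\def\Hom{\operatorname{Hom}}
\def\Ind{\operatorname{Ind}}
\def\ind{\operatorname{ind}}
\def\mult{\operatorname{mult}}
\def\rk{\operatorname{rk}}
\def\Sym{\operatorname{Sym}}
\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Tensor products for Spin(N,1)]{Tensor products of irreducible unitary representations of Spin(N,1)}
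\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the tensor product of any two irreducible unitary representations of $\Spin(N,1)$, $N\geq3$, and determine all multiplicities. The continuous spectrum is read off from the restrictions of the two factors to a minimal parabolic subgroup. There are finitely many summands outside the regular representation, and they are given by a truncated identity between characters of $\Spin(N-1)$. The multiplicities of discrete series are given by a closed formula in terms of compact groups. The main tools are the Fourier transform along the nilradical, asymptotics of matrix coefficients, and the stability of a Dirac index under compact perturbations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Decomposing the tensor product $\pi_1\otimes\pi_2$ of two irreducible unitary representations of a Lie group $G$ is the branching problem for the diagonal subgroup of $G\times G$. For non-compact simple groups complete answers are rare. The classical ones are due to Naimark \cite{Naimark} for $\SL_2(\bbC)=\Spin(3,1)$, and to Puk\'anszky \cite{Pukanszky} and Repka \cite{Repka} for $\SL_2(\bbR)=\Spin(2,1)$.

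For $\Spin(N,1)$ with $N\geq4$ only parts of the answer have been known. Products of principal series were studied by Dobrev, Mack, Petkova, Petrova and Todorov \cite{DMPPT}, and for $N=4$ by Martin \cite{Martin}. Afentoulidis-Almpanis and Liu \cite{AL} settled, for every $N$, the case where one factor is a unitary principal series. Their result is the closest to ours, and we use it. Neretin \cite{Neretin} and Zhang \cite{Zhang} found discrete summands in products of spherical complementary series. Penedones, Salehi Vaziri and Sun \cite{PSS} studied the problem by means of characters and numerical diagonalization, because these products describe two-particle states in de Sitter space. We know of no general decomposition when neither factor is a unitary principal series.

In this paper we solve the problem for all $N\geq3$ and all pairs $\pi_1,\pi_2$. The factors may be principal series, discrete series, limits of discrete series, complementary series, or end points of complementary series. For non-trivial $\pi_1,\pi_2$ the result (Theorem~\ref{T:main}) has the form
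\[
\pi_1\otimes\pi_2\;\cong\;\bigoplus_\sigma\int_{\nu>0}^{\oplus}I(\sigma,i\nu)^{\oplus n_\sigma}\,d\nu\;\oplus\;\bigoplus_{\pi\in\Sigma}\pi^{\oplus\mult(\pi)}\;\oplus\;\bigoplus_{\delta}\delta^{\oplus\mult(\delta)} .
\]
Here $I(\sigma,i\nu)$ runs over the unitary principal series and $\delta$ over the discrete series. The middle sum is finite, and $\Sigma$ consists of the non-tempered unitary representations together with certain principal series $I(\sigma,0)$. The latter can really occur, so the continuous spectrum may carry point masses at $\nu=0$. All multiplicities are finite, and each is computed from finite-dimensional representations of compact spin groups.

The key idea comes from the work of Liu, Oshima and Yu \cite{LOY} on restriction to a minimal parabolic subgroup $P=MAN$. They take the Fourier transform along $N$ and realize a non-trivial irreducible unitary representation $\pi$ on the $L^2$-sections of a bundle over $\fn^*-\{0\}$. Using results of du Cloux \cite{duCloux}, they identify its fiber $\Psi(\pi)$ with a quotient of the smooth vectors. Hence $\Psi$ is additive on the Grothendieck group and commutes with tensoring by finite-dimensional representations. We apply this to both factors at once. Vectors of $\pi_1\otimes\pi_2$ become functions of two frequencies $\xi,\eta$, and their restriction to $\xi+\eta=0$ yields the continuous spectrum. The additivity of $\Psi$ then lets us pass through non-unitary principal series to compute the discrete series.

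For that passage we need an additive substitute for the multiplicity of a discrete series. Following Parthasarathy \cite{Parthasarathy} and Atiyah--Schmid \cite{AS}, we use the index of a Dirac operator. The new point is that, with suitable norms, changing the parameter of a principal series changes this operator only by a compact one. This is suggested by the relation between $\Psi$ and $K$-types in \cite[Appendix C]{LOY}. The summands in $\Sigma$ are found from the slowly decaying terms of matrix coefficients. The resulting identity is in the spirit of the character computations of \cite{PSS}.

Section~\ref{S:prelim} fixes notation and states the known results that we use. Sections~\ref{S:singular}, \ref{S:continuous} and \ref{S:discrete} treat the summands in $\Sigma$, the continuous spectrum and the discrete series, in this order. Section~\ref{S:main} collects the results and gives examples.

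\section{Preliminaries}\label{S:prelim}

\subsection{Notation and conventions}

{\it Groups.} Let $G=\Spin(m+1,1)$ with $m\geq2$, and $K=\Spin(m+1)$. Let $P=MAN$ be a minimal parabolic subgroup, so that $M=\Spin(m)$ and $\fn\cong\bbR^m$. Write $\fg=\mathfrak k\oplus\mathfrak s$ for the Cartan decomposition. Let $H_0\in\mathfrak a$ act on $\fn$ by $1$, and put
\[\rho=m/2,\qquad a_t=\exp(-tH_0).\]
Define $t(g)\geq0$ by $g\in Ka_{t(g)}K$. In these coordinates the Haar density is $O(e^{2\rho t})$, and Harish-Chandra's function $\Xi$ is $O((1+t)e^{-\rho t})$. Fix $0\neq\xi_0\in\fn^*$. Its stabilizer in $MA$ is $M'=\Spin(m-1)$.

\smallskip
{\it Compact groups.} For a compact group $H$ let $R(H)$ be its representation ring, $\langle\ ,\ \rangle$ the multiplicity pairing, and $[V]^H=\langle V,1\rangle$. Irreducible representations are named by their highest weights. We write $\tau^r$ for the twist of a representation $\tau$ of $\Spin(k)$ by a reflection in $\mathrm O(k)$. For odd $k$ this does nothing, and for even $k$ it changes the sign of the last entry of the highest weight. A reflection also defines a twist $\pi\mapsto\pi^r$ for $G$, compatible with those for $K$, $M$ and $M'$.

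\smallskip
{\it Representations of $G$.} Let $I(\sigma,\nu)=\Ind_P^G(\sigma\otimes e^\nu)$ be the normalized principal series,where $\sigma\in\widehat M$, $\nu\in\bbC$ and $e^\nu(\exp sH_0)=e^{\nu s}$. Let $Z(\fg)$ be the center of $U(\fg_\bbC)$. The Casimir element $\Omega$ acts on $I(\sigma,\nu)$ by $\nu^2$ plus a real constant depending on $\sigma$. We write $\pi^\infty$ for the smooth vectors and $\pi^\vee$ for the contragredient.

Throughout, $\pi_1$ and $\pi_2$ are non-trivial irreducible unitary representations. We put
\[\Pi=\pi_1\otimes\pi_2,\qquad \cV=\pi_1^\infty\,\widehat\otimes\,\pi_2^\infty,\qquad \varphi_{v,w}(g)=\langle\Pi(g)v,w\rangle .\]
The space $\cV$ is dense in $\Pi^\infty$ by \cite{Poulsen}. We write $\mult(\pi)$ for the multiplicity of $\pi$ as a discrete summand of $\Pi$.

\subsection{Irreducible unitary representations}

The following classification is due to Hirai \cite{Hirai}; see also \cite{Collingwood} and \cite[\S3.3]{LOY}.

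\begin{fact}\label{F:dual}
The non-trivial irreducible unitary representations of $G$ are the following.
\begin{enumerate}
\item The irreducible $I(\sigma,i\nu)\cong I(\sigma^r,-i\nu)$ with $\nu\in\bbR$. The representation $I(\sigma,i\nu)$ is reducible exactly when $m$ is odd, $\nu=0$ and $\sigma$ is half-integral. It is then a sum of two limits of discrete series.
\item For $m=2n-1$, the representations $\pi^\pm(\lambda)$, where $\lambda_1>\dots>\lambda_n\geq0$ lie all in $\bbZ$ or all in $\bbZ+\frac12$. The infinitesimal character is $\lambda$. The lowest $K$-type is $(\kappa_1,\dots,\kappa_{n-1},\pm\kappa_n)$ with $\kappa_i=\lambda_i-n+i+\frac12$. These are discrete series if $\lambda_n>0$, and limits of discrete series if $\lambda_n=0$.
\item The Langlands quotients $J(\sigma,\Delta)$ of $I(\sigma,\rho-\Delta)$. Here $\sigma$ is integral with exactly $j$ non-zero entries, and $j\leq\Delta<\rho$, $\Delta>0$. If $\Delta>j$, then $J(\sigma,\Delta)=I(\sigma,\rho-\Delta)$ is a \emph{complementary series}. If $\Delta=j$, we call it an \emph{end point}.
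\end{enumerate}
Those in {\rm(1)} and {\rm(2)} are tempered, and those in {\rm(3)} are not.
\end{fact}

We also need the standard estimates for tempered representations. See \cite{CHH} for (1), \cite{Knapp-Stein} and \cite[Chapters 12 and 15]{Wallach} for (2), and \cite{Collingwood} for (3).

\begin{fact}\label{F:tempered}
\begin{enumerate}
\item For smooth vectors $v,w$ of any tempered unitary representation, the matrix coefficient is bounded by a constant times $\Xi(g)\|v\|_k\|w\|_k$, where $\|\cdot\|_k$ is a Sobolev norm.
\item For $\pi$ irreducible and tempered, $e^{\rho t}\langle\pi(a_t)v,w\rangle$ equals a finite sum $\sum_{\nu\in\bbR}p_\nu(t)e^{i\nu t}$ up to an exponentially small error. The coefficients of the polynomials $p_\nu$ are continuous forms in $v,w\in\pi^\infty$. For $I(\sigma,i\nu)$ with $\nu\neq0$ we have $p_{\pm\nu}\neq0$. For an irreducible $I(\sigma,0)$ only $p_0$ occurs. It has degree one if $\sigma\cong\sigma^r$. Otherwise it is constant, and the quotient of $\pi^\infty$ by its left kernel is $\sigma\oplus\sigma^r$.
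\item The smooth matrix coefficients of a discrete series $\pi^\pm(\lambda)$ are $O(e^{-(\rho+\lambda_n-\epsilon)t})$ for every $\epsilon>0$.
\end{enumerate}
\end{fact}

\subsection{Restriction to $P$}\label{SS:P}

The next statement is proved in \cite[Section 3]{LOY}.

\begin{fact}\label{F:LOY}
There is an additive map $\Psi$ from the Grothendieck group of Harish-Chandra modules to $R(M')$ such that
\[\pi|_P\cong\Ind_{M'N}^P\bigl(\Psi(\pi)\otimes e^{i\xi_0}\bigr)\]
for every non-trivial irreducible unitary $\pi$. For finite-dimensional $F$ it satisfies
\[\Psi(I(\sigma,\nu))=\sigma|_{M'},\qquad\Psi(F)=0,\qquad\Psi(V\otimes F)=\Psi(V)\cdot F|_{M'} .\]
For an end point, $\Psi(J(\sigma,j))$ is the sum of all integral $(b_1,\dots,b_{j-1},0,\dots,0)$ with $\sigma_i\geq b_i\geq\sigma_{i+1}$. Finally, $\Psi(\pi^\pm(\lambda))$ is the sum of all $b$ with $b_i-\kappa_1\in\bbZ$ and
\[\kappa_1\geq b_1\geq\kappa_2\geq\dots\geq b_{n-2}\geq\kappa_{n-1}\geq\mp b_{n-1}\geq\kappa_n .\]
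\end{fact}

Thus $\pi$ is the space of $L^2$-sections of an $MA$-equivariant bundle on $\fn^*-\{0\}$. The element $\exp X\in N$ acts by multiplication by $e^{i\xi(X)}$. The fiber at $\xi_0$ is $\Psi(\pi)$ and the fiber at $-\xi_0$ is $\Psi(\pi)^r$. In particular
\begin{equation}\label{E:Psidual}
\Psi(\pi^\vee)=(\Psi(\pi)^r)^*,\qquad\Psi(\pi^r)=\Psi(\pi)^r .
\end{equation}
Smooth vectors are smooth sections, and their values fill each fiber. Integrating them against Schwartz functions on $N$ multiplies them by arbitrary functions in $C_c^\infty(\fn^*)$. So every compactly supported smooth section lies in $\pi^\infty$.

Since $I(\sigma,i\nu)\otimes\pi_2=\Ind_P^G(\sigma e^{i\nu}\otimes\pi_2|_P)$, Fact~\ref{F:LOY} and Mackey--Anh reciprocity \cite{Anh} give the case treated in \cite{AL}.

\begin{fact}\label{F:AL}
For $\nu\in\bbR$, the representation $I(\sigma,i\nu)\otimes\pi_2$ is the direct integral, with respect to the Plancherel measure of $G$, of the tempered representations $\pi$ with multiplicity $\langle\Psi(\pi),\sigma|_{M'}\Psi(\pi_2)\rangle$.
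\end{fact}

\section{Summands outside the regular representation}\label{S:singular}

Let $\Sigma$ consist of the representations $J(\sigma,\Delta)$ and the representations $I(\sigma,0)$ with $\sigma\not\cong\sigma^r$. The latter exist only for even $m$.

We use formal sums of terms $q^\alpha\sigma$ with $\alpha\geq0$ and $\sigma\in\widehat M$. The symbol $\equiv$ means equality after discarding all terms with $\alpha>\rho$, and all terms with $\alpha=\rho$ and $\sigma\cong\sigma^r$. Put $\Sym(q)=\sum_{k\geq0}q^kS^k(\bbC^m)$, and define
\begin{equation}\label{E:chi}
\chi_\pi=\begin{cases}
q^\Delta\sigma&\text{for a complementary series }J(\sigma,\Delta),\\
\sum_{j\leq i\leq\rho}(-1)^{i-j}q^i\sigma^{(i)}&\text{for an end point }J(\sigma,j),\\
q^\rho(\sigma+\sigma^r)&\text{for }I(\sigma,0)\in\Sigma,\\
0&\text{for }\pi\notin\Sigma.
\end{cases}
\end{equation}
Here $i$ is an integer, and $\sigma^{(i)}=(\sigma_1,\dots,\sigma_j,1,\dots,1,0,\dots,0)$ has $i$ non-zero entries. If $i=\rho$, then $\sigma^{(i)}$ stands for the sum of this representation and its twist.

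\subsection{Asymptotics of matrix coefficients}

For a sesquilinear form $c$ on a space $V$, write $L(c)$ for the quotient of $V$ by the left kernel of $c$.

\begin{lemma}\label{L:asympt}
Let $\pi=J(\sigma,\Delta)$. There are $\epsilon>0$ and continuous $M$-invariant forms $c_\alpha$ on $\pi^\infty$, for $\alpha\in\Delta+\bbZ_{\geq0}$ with $\alpha\leq\rho$, such that
\begin{equation}\label{E:asympt}
\langle\pi(a_t)v,w\rangle=\sum_{\alpha\leq\rho}e^{-\alpha t}c_\alpha(v,w)+O(e^{-(\rho+\epsilon)t})\qquad(t\geq0).
\end{equation}
The implied constant is a product of continuous seminorms of $v$ and $w$. Moreover $\sum_\alpha q^\alpha L(c_\alpha)\equiv\chi_\pi\Sym(q)$.
\end{lemma}

\begin{proof}
Put $\nu=\rho-\Delta>0$, and realize principal series on $\bar N\cong\bbR^m$. The standard intertwining operator $B$ maps $I(\sigma,\nu)^\infty$ onto $\pi^\infty\subset I(\sigma,-\nu)^\infty$, and it is an open map. The inner product is $\langle v,Bf\rangle=\int\langle v(x),f(x)\rangle dx$. Hence
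\[\langle\pi(a_t)v,Bf\rangle=e^{-\Delta t}\int_{\bbR^m}\langle v(e^{-t}x),f(x)\rangle\,dx .\]
All derivatives of $v$ are bounded, and $f(x)=O((1+|x|)^{-m-2\nu})$. Let $v_k$ be the Taylor term of $v$ of degree $k$ at $0$. Choose $\theta$ with $\nu<\theta<\min(2\nu,\lfloor\nu\rfloor+1)$. Then $v(x)=\sum_{k\leq\nu}v_k(x)+O(|x|^\theta)$ on $\bbR^m$. This gives \eqref{E:asympt} with
\[c_{\Delta+k}(v,Bf)=\int\langle v_k(x),f(x)\rangle\,dx .\]
Since $f$ can be any test function, $L(c_{\Delta+k})$ is the space of all $v_k$ with $v\in\pi^\infty$.

For a complementary series this space is $S^k(\bbC^m)\otimes\sigma$. For an end point we use the Bernstein--Gelfand--Gelfand complex on $G/P$ \cite{Lepowsky,Eastwood-Rice}. It contains the segment
\[\cdots\longrightarrow I(\sigma,j-\rho)\longrightarrow I(\sigma^{(j+1)},j+1-\rho)\longrightarrow I(\sigma^{(j+2)},j+2-\rho)\longrightarrow\cdots ,\]
which continues in this way as long as the second parameter is $\leq0$. The space $\pi^\infty$ is the image of the first arrow and the kernel of the second. On $\bbR^m$ the arrows are homogeneous differential operators with constant coefficients, and the complex is exact on polynomials except at its initial term. So the $v_k$ span the polynomial kernel of the second arrow. Taking the alternating sum gives $\chi_\pi\Sym(q)$.
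\end{proof}

The expansion \eqref{E:asympt} is unique, so $A$ acts on the spaces $L(c_\alpha)$ by distinct characters. Hence $\pi^\infty\to\bigoplus_\alpha L(c_\alpha)$ is onto, and the same holds for right kernels. Multiplying the expansions of $\pi_1$ and $\pi_2$, we obtain forms $c_\alpha$ of finite rank on $\cV$ with
\begin{equation}\label{E:product}
\varphi_{v,w}(a_t)=\sum_{\alpha\leq\rho}e^{-\alpha t}c_\alpha(v,w)+O(e^{-(\rho+\epsilon)t}),\qquad
\sum_\alpha q^\alpha L(c_\alpha)\equiv\chi_{\pi_1}\chi_{\pi_2}\Sym(q)^2 .
\end{equation}
If $\pi_1$ or $\pi_2$ is tempered, the first sum is empty by Fact~\ref{F:tempered}(1).

\begin{lemma}\label{L:split}
One has $\Pi=\Pi_0\oplus\Pi_1$, where $\Pi_0$ is contained in a multiple of $L^2(G)$, and $\Pi_1$ is a finite sum of isotypic representations $\pi\otimes\cM_\pi$ with $\pi$ not a discrete series. There is a real polynomial $p\neq0$ such that, for all $v,w\in\cV$, the vector $p(\Omega)v$ lies in $\Pi_0$ and $\varphi_{p(\Omega)v,w}$ is a Harish-Chandra Schwartz function. If the first sum in \eqref{E:product} is empty, then $\Pi_1=0$.
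\end{lemma}

\begin{proof}
The functionals $c_\alpha(\cdot,w)$ span a finite-dimensional space. It is stable under $Z(\fg)$, because $c_\alpha(uv,w)=c_\alpha(v,u^*w)$ for $u\in Z(\fg)$. Its annihilator $\mathcal I\subset Z(\fg)$ is an ideal of finite codimension, and so contains some $p(\Omega)$.

For $v\in\mathcal I\cV$, the function $\varphi_{v,w}$ and all its derivatives are $O(e^{-(\rho+\epsilon)t(g)})$ by \eqref{E:product}. So they are Schwartz functions, and the closure of $\mathcal I\cV$ embeds in a multiple of $L^2(G)$. Its orthogonal complement is killed by $\mathcal I^*$ and therefore involves only finitely many infinitesimal characters. Hence it is a finite sum of isotypic representations. We move its discrete series summands into $\Pi_0$.
\end{proof}

\subsection{The bottom of the continuous spectrum}

Both $\Pi_0$ and $\Pi_1$ can contribute terms of size $e^{-\rho t}$. The next lemma separates them.

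\begin{lemma}\label{L:threshold}
Let $\Pi_0$ be contained in a multiple of $L^2(G)$. Let $v,w\in\Pi_0^\infty$, with $w$ of $M$-type $\sigma$. Suppose that
\[f_v(t):=e^{\rho t}\langle\Pi_0(a_t)v,w\rangle=\sum_{\nu\in\bbR}p_\nu(t)e^{i\nu t}+o(1),\]
a finite sum with polynomials $p_\nu$. Then $p_\nu=0$ for $\nu\neq0$, and $p_0$ is constant. If $\sigma\not\cong\sigma^r$, then $p_0=0$.
\end{lemma}

\begin{proof}
Fix $w$ and let $v$ vary in $\Pi_0^\infty$. By Fact~\ref{F:tempered}(1), $f_v$ and each of its derivatives are $O((1+t)\|v\|_k)$ for some $k$. So $\deg p_\nu\leq1$, and the Laplace transform satisfies $\hat f_v(s)=O((\Re s)^{-2})$ as $\Re s\downarrow0$.

Let $u\in Z(\fg)$ act on $I(\sigma,-s)$ by $\gamma_u(s)$. Modulo $\fn U(\fg)$, the element $u$ lies in the center of $U(\mathfrak m\oplus\mathfrak a)$. Since $\operatorname{Ad}(a_t)=e^{-t}$ on $\fn$, we get $f_{uv}=\gamma_u(d/dt)f_v+O(e^{-t/2}\|v\|_k)$, with $k$ depending on $u$. Therefore
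\begin{equation}\label{E:laplace}
\hat f_{uv}(s)=\gamma_u(s)\hat f_v(s)+O(\|v\|_k)
\end{equation}
uniformly for bounded $s$ with $\Re s>0$.

Let $\epsilon\downarrow0$ and consider three cases.
\begin{itemize}
\item[(a)] $s=i\nu+\epsilon$ with $\nu\neq0$, $u=\Omega$ and $\eta=\epsilon$.
\item[(b)] $s=(1+i)\epsilon$, $u=\Omega$ and $\eta=\epsilon^2$.
\item[(c)] $\sigma\not\cong\sigma^r$, $s=\epsilon$, $\eta=\epsilon$, and $u$ is the Pfaffian element of $Z(\fg)$, scaled so that $\gamma_u(s)=s$.
\end{itemize}
The lemma follows once we show that $\eta\hat f_v(s)\to0$ in each case.

The element $u$ acts as an essentially self-adjoint operator in (a) and (b), and as an essentially skew-adjoint one in (c). So $(u-\gamma_u(s))^{-1}$ has norm $O(1/\eta)$. It commutes with $G$, and hence has the same bound in every Sobolev norm. Applying \eqref{E:laplace} to $(u-\gamma_u(s))^{-1}v$ gives $\eta\hat f_v(s)=O(\|v\|_k)$. It therefore suffices to treat a dense set of vectors $v$.

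Let $c$ be the limit of $\gamma_\Omega(s)$, a real number. If $v=(\Omega-c)^2v'$, then \eqref{E:laplace} gives $\hat f_v(s)=(\gamma_\Omega(s)-c)^2\hat f_{v'}(s)+O(1)=O(1)$. If $\Omega v=cv$, then by the Plancherel theorem $v$ lies in a sum of multiples of finitely many discrete series. Then $f_v$ decays exponentially, and again $\hat f_v(s)=O(1)$. By the spectral theorem these two kinds of vectors span a dense subspace.
\end{proof}

\begin{theorem}\label{T:singular}
Every $\pi$ occurring in $\Pi_1$ belongs to $\Sigma$ and has finite multiplicity. These multiplicities are the unique solution of
\begin{equation}\label{E:sumrule}
\chi_{\pi_1}\,\chi_{\pi_2}\,\Sym(q)\;\equiv\;\sum_{\pi\in\Sigma}\mult(\pi)\,\chi_\pi .
\end{equation}
\end{theorem}

\begin{proof}
If $\pi_1$ or $\pi_2$ is tempered, then $\Pi_1=0$ and the left side is $\equiv0$. So let both be non-tempered. Then all $M$-types of $\Pi$ are integral, and no limit of discrete series occurs in $\Pi$.

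Write $\varphi_{v,w}=\varphi^0+\varphi^1$ according to Lemma~\ref{L:split}. Both $\varphi_{v,w}(a_t)$ and $\varphi^1(a_t)$ have expansions up to $o(e^{-\rho t})$, by \eqref{E:product}, Lemma~\ref{L:asympt} and Fact~\ref{F:tempered}(2). So $\varphi^0(a_t)$ has one too. It contains no term larger than $te^{-\rho t}$, and Lemma~\ref{L:threshold} applies to it. Each coefficient in the expansion of $\varphi^1$ is a direct sum of forms over the summands $\pi\otimes\cM_\pi$, and $\cV$ projects onto a dense subspace of $\Pi_1^\infty$.

Neither $\varphi_{v,w}$ nor $\varphi^0$ contains a term $te^{-\rho t}$, or a term with the factor $e^{(-\rho+i\nu)t}$ for $\nu\neq0$. By Fact~\ref{F:tempered}(2), every tempered $\pi$ in $\Pi_1$ is therefore some $I(\sigma,0)$ with $\sigma\not\cong\sigma^r$.

For $\alpha<\rho$, the form $c_\alpha$ of \eqref{E:product} is the coefficient of $e^{-\alpha t}$ in $\varphi^1$. By Lemma~\ref{L:threshold} the same holds for $\alpha=\rho$ on the $M$-types $\sigma\not\cong\sigma^r$. Now take quotients by left kernels. This shows that each $\cM_\pi$ is finite-dimensional, and that
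\[\chi_{\pi_1}\chi_{\pi_2}\Sym(q)^2\equiv\sum_\pi\dim\cM_\pi\cdot\chi_\pi\Sym(q).\]
Dividing by $\Sym(q)=1+O(q)$ gives \eqref{E:sumrule}. The solution is unique because the lowest terms of the $\chi_\pi$ are linearly independent.
\end{proof}

\section{The continuous spectrum}\label{S:continuous}

By Lemma~\ref{L:split} and the Plancherel theorem, $\Pi_0$ is the sum of multiples of discrete series and of
\[\bigoplus_{\sigma\in\widehat M}\int_{\nu>0}^\oplus I(\sigma,i\nu)\otimes\cM_{\sigma,\nu}\,d\nu\]
for some Hilbert spaces $\cM_{\sigma,\nu}$. Put
\begin{equation}\label{E:nsigma}
n_\sigma=\bigl\langle\sigma|_{M'},\,\Psi(\pi_1)\Psi(\pi_2)^r\bigr\rangle .
\end{equation}

By \S\ref{SS:P}, a vector $v\in\cV$ is a smooth section $v(\xi,\eta)$ over $(\fn^*-\{0\})^2$. Let $\cV_c\subset\cV$ be the space of all compactly supported smooth sections. Define
\[(Rv)(\xi)=v(\xi,-\xi).\]
The map $R$ is $N$-invariant. The $L^2$-sections of the bundle in which it takes values form the unitary representation
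\begin{equation}\label{E:tau}
\tau=\Ind_{M'}^{MA}\bigl(\Psi(\pi_1)\Psi(\pi_2)^r\bigr)\cong\bigoplus_\sigma\int_\bbR^\oplus(\sigma\otimes e^{i\nu})^{\oplus n_\sigma}d\nu .
\end{equation}
One has $R\,\Pi(ma)=e^\rho(a)\tau(ma)R$, and $R$ maps $\cV_c$ onto the compactly supported smooth sections.

\begin{lemma}\label{L:upper}
For almost all $\nu$ one has $\dim\cM_{\sigma,\nu}\leq n_\sigma$.
\end{lemma}

\begin{proof}
The space $\cV$ is nuclear. So for almost all $\nu$ it maps continuously and equivariantly onto a dense subspace of $I(\sigma,i\nu)\otimes\cM_{\sigma,\nu}$; see \cite{Bernstein}. By Frobenius reciprocity, $\dim\cM_{\sigma,\nu}$ is at most the dimension of the space of continuous $P$-maps $\lambda\colon\cV\to\sigma\otimes e^{i\nu+\rho}$.

The restriction of $\lambda$ to $\cV_c$ is an $N$-invariant distribution. It is killed by the coordinates of $\xi+\eta$, so it factors through $R$. Since $MA$ is transitive on $\fn^*-\{0\}$, these restrictions span a space of dimension at most $n_\sigma$.

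Suppose that $\lambda$ vanishes on $\cV_c$. Let $f,h\in C_c^\infty(\fn^*-\{0\})$ with $h=1$ on the support of $f$. By $N$-invariance,
\[\lambda(f(\xi)v)=\lambda(f(\xi)h(\xi)v)=\lambda(f(\xi)h(-\eta)v)=0 .\]
So the function $n\mapsto\lambda((\pi_1(n)\otimes1)v)$ on $N$ has Fourier transform supported at $0$. Its growth is polynomial, of a degree independent of $v$. Hence it is a polynomial of bounded degree, and $\lambda$ kills $\fn^k\pi_1^\infty\otimes\pi_2^\infty$ for some $k$. The same holds in the second variable. Thus $\lambda$ factors through
\[\bigl(\pi_1^\infty/\overline{\fn^k\pi_1^\infty}\bigr)\otimes\bigl(\pi_2^\infty/\overline{\fn^k\pi_2^\infty}\bigr).\]
This space is finite-dimensional, since Harish-Chandra modules are finitely generated over $U(\fn)$. So $\lambda=0$ unless $\nu$ lies in a countable set.
\end{proof}

\begin{theorem}\label{T:continuous}
For every $\sigma$ and almost all $\nu$ one has $\dim\cM_{\sigma,\nu}=n_\sigma$.
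\end{theorem}

\begin{proof}
Let $v\in\cV$ and $w\in\cV_c$. Then $X\mapsto\varphi_{v,w}(\exp X)$ is the Fourier transform of the test function
\[\zeta\mapsto\int\langle v(\xi,\zeta-\xi),w(\xi,\zeta-\xi)\rangle\,d\xi\]
on $\fn^*$. By Fourier inversion at $\zeta=0$, with a suitable Haar measure on $N$,
\begin{equation}\label{E:constant}
\varphi^P_{v,w}(ma):=e^{-\rho}(a)\int_N\varphi_{v,w}(nma)\,dn=\langle\tau(ma)Rv,Rw\rangle .
\end{equation}

Now let $v,w\in\cV_c$, and put $v'=p(\Omega)v$ and $w'=p(\Omega)w$ with $p$ as in Lemma~\ref{L:split}. Then $\varphi_{v',w'}=\varphi_{p(\Omega)^2v,w}$ is a Schwartz function. Consider the form
\[Q_{\sigma,\nu}(v,w)=\int_{MA}\varphi^P_{v',w'}(ma)\,\overline{\tr\sigma(m)\,e^{i\nu}(a)}\,dm\,da .\]
We compute its rank in two ways.

The map $R$ kills $\fn\cV$. So it intertwines $\Omega$ with the operator that acts on the part $\sigma\otimes e^{i\nu}$ of $\tau$ by the Casimir eigenvalue $c(\sigma,\nu)$ of $I(\sigma,i\nu)$. By \eqref{E:constant}, $Q_{\sigma,\nu}(v,w)$ is a non-zero multiple of $p(c(\sigma,\nu))^2$ times the inner product of the components of $Rv$ and $Rw$ at $(\sigma,\nu)$ in \eqref{E:tau}. So $Q_{\sigma,\nu}$ has rank $n_\sigma\dim\sigma$ for all but finitely many $\nu$.

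On the other hand, realize $I(\sigma,i\nu)$ on $K$. Then $\overline{Q_{\sigma,\nu}(v,w)}$ is the trace of the value at $(1,1)$ of the integral kernel of $I(\sigma,i\nu)(\overline{\varphi_{v',w'}})$. Let $v'_{\sigma,\nu}$ and $w'_{\sigma,\nu}$ be the components of $v'$ and $w'$ in $I(\sigma,i\nu)\otimes\cM_{\sigma,\nu}$. By the Plancherel theorem, for almost all $\nu$ this kernel is a constant multiple of $w'_{\sigma,\nu}(k)\otimes\overline{v'_{\sigma,\nu}(k')}$, contracted over $\cM_{\sigma,\nu}$. So $Q_{\sigma,\nu}(v,w)$ is a multiple of the inner product of $v'_{\sigma,\nu}(1)$ and $w'_{\sigma,\nu}(1)$ in $\sigma\otimes\cM_{\sigma,\nu}$.

Let $v,w$ run over a countable dense subset of $\cV_c$. We conclude that $\dim\cM_{\sigma,\nu}\geq n_\sigma$ almost everywhere. Lemma~\ref{L:upper} gives the reverse inequality.
\end{proof}

\section{Discrete series}\label{S:discrete}

In this section $m=2n-1$ and $K=\Spin(2n)$, since otherwise there are no discrete series. The letter $\delta$ always denotes a discrete series.

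\subsection{A trilinear form}

Let $S^\pm$ be the half-spin representations of $K$, and put $\mathsf S=S^+-S^-$. For a Harish-Chandra module $V$, the product $d(V)=V|_K\cdot\mathsf S$ is a finite sum and so lies in $R(K)$. Write $W_\mu$ for the $K$-type of highest weight $\mu$. It is well known (see \cite{AS,Knapp}) that
\begin{equation}\label{E:d}
d(I(\sigma,\nu))=0,\qquad d(\pi^+(\lambda))=(-1)^nW_\mu,\qquad d(V^r)=-d(V)^r,
\end{equation}
where $\mu_i=\lambda_i-n+i$. Also $\pi^-(\lambda)=\pi^+(\lambda)^r$ and $d(V)^*=(-1)^nd(V^\vee)$.

For $f\in R(K)$ the element $f-f^r$ is divisible by $\mathsf S$ in $R(K)$. Given $V_1,V_2,V_3$, put $\Psi_i=\Psi(V_i)$ and $f=d(V_1)d(V_2)d(V_3)$. Define
\begin{equation}\label{E:T}
\begin{split}
T(V_1,V_2,V_3)={}&\tfrac12\bigl[\Psi_1^r\Psi_2\Psi_3+\Psi_1\Psi_2^r\Psi_3+\Psi_1\Psi_2\Psi_3^r-\Psi_1\Psi_2\Psi_3\bigr]^{M'}\\
&+\frac{(-1)^n}{2}\Bigl[\frac{f-f^r}{\mathsf S}\Bigr]^K .
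\end{split}
\end{equation}
This is a symmetric trilinear form on the Grothendieck group. It is unchanged when all three arguments are twisted by $r$. For a finite-dimensional $F$, Fact~\ref{F:LOY}, \eqref{E:Psidual} and \eqref{E:d} give
\begin{align}
T(I(\sigma,\nu),\pi_2,\delta^\vee)&=\langle\Psi(\delta),\sigma|_{M'}\Psi(\pi_2)\rangle,\label{E:T1}\\
T(F,\pi_2,\delta^\vee)&=\langle F\cdot d(\pi_2),d(\delta)\rangle,\label{E:T2}\\
T(V_1\otimes F,V_2,V_3)&=T(V_1,V_2,V_3\otimes F).\label{E:T3}
\end{align}

\subsection{The Dirac index}

Write $d(\delta)=\varepsilon W$ with $\varepsilon=\pm1$ and $W$ irreducible. Let $X_1,\dots,X_{2n}$ be an orthonormal basis of $\mathfrak s$, and let $c(X_k)$ be Clifford multiplication. For a Harish-Chandra module $V$ with a $K$-invariant inner product, consider
\begin{gather*}
D_V=\sum_k\bigl(V(X_k)\otimes1+1\otimes\pi_2(X_k)\bigr)\otimes c(X_k),\\
D_V\colon\Hom_K(W,V\otimes\pi_2\otimes S^+)\longrightarrow\Hom_K(W,V\otimes\pi_2\otimes S^-).
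\end{gather*}
We define it on $K\times K$-finite vectors and take its closure in the Hilbert completions. If it is Fredholm, we write $\ind(V,\pi_2;\delta)$ for $\varepsilon$ times its index.

\begin{lemma}\label{L:index}
\begin{enumerate}
\item If $D_{\pi_1}$ is Fredholm, then $\mult(\delta)$ is finite and
\[\ind(\pi_1,\pi_2;\delta)=\mult(\delta)+\sum_{\pi\in\Sigma}\mult(\pi)\langle d(\pi),d(\delta)\rangle .\]
\item Let $V$ be a unitary principal series or finite-dimensional. Then $D_V$ is Fredholm, and $\ind(V,\pi_2;\delta)=T(V,\pi_2,\delta^\vee)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $K\times K$-finite vectors are dense in $\Pi^\infty$. So $D_{\pi_1}$ is the half of a self-adjoint Dirac operator. By Parthasarathy's formula \cite{Parthasarathy}, the square of this operator is $c_\delta-\Omega$, where $c_\delta$ is the Casimir eigenvalue of $\delta$. The eigenspace $\Omega=c_\delta$ of $\Pi$ is a direct sum of irreducible representations $\pi$, and each of them contributes $\langle d(\pi),d(\delta)\rangle$ to $\ind$. This number is zero when the Casimir eigenvalue of $\pi$ is not $c_\delta$. For tempered $\pi$ it is $1$ if $\pi\cong\delta$ and $0$ otherwise, by \eqref{E:d}.

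(2) For finite-dimensional $V$ both spaces are finite-dimensional, and the claim is \eqref{E:T2}. For $V=I(\sigma,i\nu)$ we use Fact~\ref{F:AL}. The multiplicities there are finite. Only finitely many discrete series, and finitely many series $I(\sigma',i\nu')$, share a $K$-type with $W\otimes(S^\pm)^*$. On such a series $c_\delta-\Omega$ equals $c+\nu'^2$ with $c\geq0$. If $c=0$, then $W$ lies in the Dirac cohomology of $I(\sigma',0)$. By \cite{Huang-Pandzic}, $I(\sigma',0)$ then has the infinitesimal character of $\delta$. This is impossible, because its infinitesimal character has a zero entry. So $D_V$ is Fredholm. Its index is computed as in (1), and the claim follows from Fact~\ref{F:AL} and \eqref{E:T1}.
\end{proof}

\subsection{Compact perturbations}

Realize all $I(\sigma,\nu)$ on $L^2(K\times_M\sigma)$. Each $K$-type $\tau$ occurs at most once. We put $\ell=\tau_1$; the other entries of $\tau$ are bounded in terms of $\sigma$. Let $c_\tau=\sum_i\tau_i(\tau_i+2n-2i)$ be the Casimir eigenvalue of $\tau$. Let $\omega_k$ be multiplication by the coordinate function on the sphere $K/M$ that corresponds to $X_k$. It maps $\tau$ into the sum of the $K$-types $\tau'=\tau\pm e_i$. By \cite{BOO}, the components of the action are
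\begin{equation}\label{E:BOO}
I(\sigma,\nu)(X_k)_{\tau'\tau}=(\nu+A_{\tau'\tau})(\omega_k)_{\tau'\tau},\qquad A_{\tau'\tau}=\tfrac12(c_{\tau'}-c_\tau).
\end{equation}
For $\tau'=\tau+e_1$ we have $A_{\tau'\tau}=A^+:=\ell+\rho$. For $\tau'=\tau-e_1$ we have $A_{\tau'\tau}=A^-:=1-\ell-\rho$. For $i\geq2$ the numbers $A_{\tau'\tau}$ are bounded.

\begin{lemma}\label{L:small}
As $\ell\to\infty$, one has $\|(\omega_k)_{\tau'\tau}\|=O(1/\ell)$ for $\tau'=\tau\pm e_i$ with $i\geq2$. For $\tau'=\tau\pm e_1$ and large $\ell$, the maps $(\omega_k)_{\tau'\tau}$ are not all zero.
\end{lemma}

\begin{proof}
For a unit vector $f\in\tau$ put $p_{\tau'}=\sum_k\|(\omega_k)_{\tau'\tau}f\|^2$. By Schur's lemma this does not depend on $f$. Let $C_K$ be the Casimir element of $K$. We claim that
\[\sum_{\tau'}p_{\tau'}=1,\qquad\sum_{\tau'}p_{\tau'}A_{\tau'\tau}=\rho,\qquad\sum_{\tau'}p_{\tau'}A_{\tau'\tau}^2=c_\tau+O(1).\]
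The first identity is $\sum_k\omega_k^2=1$. The second is $\sum_k\omega_k[C_K,\omega_k]=m$. The third follows from \eqref{E:BOO}, because $\Omega=\sum_kX_k^2+C_K$ acts by a scalar.

We have $A^++A^-=1$ and $A^+A^-=-c_\tau+O(1)$. Hence
\[\sum_{\tau'}p_{\tau'}(A_{\tau'\tau}-A^+)(A_{\tau'\tau}-A^-)=O(1).\]
The two terms with $i=1$ vanish. In all other terms the factor after $p_{\tau'}$ is $-\ell^2+O(\ell)$. So $p_{\tau'}=O(\ell^{-2})$ for $i\geq2$. The first two identities then give $p_{\tau\pm e_1}\to\frac12$.
\end{proof}

Let $\cK$ be the Grothendieck group of Harish-Chandra modules with real infinitesimal character. Its irreducible elements are the composition factors of the $I(\sigma,\nu)$ with $\nu\in\bbR$.

\begin{proposition}\label{P:additive}
There is an additive function $\ind(\,\cdot\,,\pi_2;\delta)$ on $\cK$ with the following properties. For a unitary irreducible $V$ the operator $D_V$ is Fredholm, and this function takes the value defined above. If $V=I(\sigma,\nu)$ with $\nu\in\bbR$, or if $V$ is finite-dimensional, then its value is $T(V,\pi_2,\delta^\vee)$.
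\end{proposition}

\begin{proof}
Let $\nu\in\bbR$. Give $I(\sigma,\nu)$ the norm which on the $K$-type $\tau$ is $(1+\ell)^{-\nu}$ times the $L^2$-norm, and identify the completion with $L^2(K\times_M\sigma)$. Then $X_k$ acts with components
\[\Bigl(\frac{1+\ell}{1+\ell'}\Bigr)^{\nu}(\nu+A_{\tau'\tau})(\omega_k)_{\tau'\tau},\qquad\ell'=\tau'_1 .\]
For $\tau'=\tau\pm e_1$ the scalar factor is $A_{\tau'\tau}+O(1/\ell)$. For the other $\tau'$ the whole component is $O(1/\ell)$ by Lemma~\ref{L:small}. So all components of $I(\sigma,\nu)(X_k)-I(\sigma,0)(X_k)$ are $O(1/\ell)$.

Since $\pi_2$ is admissible, each $\tau$ contributes a finite-dimensional subspace to the spaces on which $D_V$ acts. Hence $D_{I(\sigma,\nu)}-D_{I(\sigma,0)}$ is compact. By Lemma~\ref{L:index}(2) and \eqref{E:T1}, $D_{I(\sigma,\nu)}$ is Fredholm, with $\ind$ equal to $T(I(\sigma,\nu),\pi_2,\delta^\vee)$.

As a $K$-module, $I(\sigma,\nu)$ is the orthogonal sum of its composition factors. For large $\ell$ the components between $\tau$ and $\tau+e_1$ are non-zero in both directions, so these two $K$-types belong to the same factor. The components between different factors are therefore $O(1/\ell)$, and they also give a compact operator. So $D_V$ is Fredholm for each composition factor $V$ with the inherited norm, and the indices add up.

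It remains to show that the inherited norm on an irreducible $V$ is, up to equivalence, independent of $(\sigma,\nu)$, and that it is equivalent to the unitary norm when there is one. For $\tau'=\tau+e_1$ let $\theta_\tau$ be the ratio of the Hilbert--Schmidt norms of the two action maps $\mathfrak s\otimes\tau\to\tau'$ and $\mathfrak s\otimes\tau'\to\tau$. For a unitary norm $\theta_\tau=1$. For an inherited norm the formula above gives $\theta_\tau=1+O(\ell^{-2})$. Two $K$-invariant norms on $V$ differ by a factor $h_\tau$ on each $\tau$, and this changes $\theta_\tau$ by $(h_{\tau'}/h_\tau)^2$. So for any two of our norms $h_{\tau+e_1}/h_\tau=1+O(\ell^{-2})$. Hence $h_\tau$ has a positive limit along each of the finitely many strings $\tau+\bbZ_{\geq0}e_1$, and the norms are equivalent.

We now define $\ind$ on irreducible modules by these norms and extend it additively.
\end{proof}

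\subsection{Computation of the index}

For $V\in\cK$ put
\[E(V,\pi_2;\delta)=\ind(V,\pi_2;\delta)-T(V,\pi_2,\delta^\vee).\]
Our goal is $E=0$. We use the following consequence of the composition series of the $I(\sigma,\nu)$; see \cite{Collingwood} or \cite[\S3.3]{LOY}. Each $\pi^+(\lambda)+\pi^-(\lambda)$, and each irreducible element of $\cK$ other than the $\pi^\pm(\lambda)$, is an integral combination of principal series and finite-dimensional modules. So Proposition~\ref{P:additive} shows that $E$ vanishes on all these elements. In particular
\begin{equation}\label{E:odd}
E(\pi^-(\lambda),\pi_2;\delta)=-E(\pi^+(\lambda),\pi_2;\delta).
\end{equation}
Moreover, $\cK$ is spanned by the principal series and the $\pi^\pm(\lambda)$. So by \eqref{E:d} the principal series span the kernel of $d$ on $\cK$, and $E(V,\pi_2;\delta)$ depends only on $d(V)$.

For Harish-Chandra modules $V_1,V_2,V_3$ put $U=V_1\otimes V_2\otimes V_3$ and $U^\vee=V_1^\vee\otimes V_2^\vee\otimes V_3^\vee$. Let $\rk(V_1,V_2,V_3)$ be the rank of the form
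\[(u,u^\vee)\mapsto\int_G\langle U(g)u,u^\vee\rangle\,dg,\]
whenever these integrals converge absolutely. It is symmetric in the three modules and additive on direct sums. If $\pi_1$ and $\pi_2$ are tempered, then $\Pi=\Pi_0$, and the Schur orthogonality relations give
\begin{equation}\label{E:rank}
\rk(\pi_1,\pi_2,\delta^\vee)=\mult(\delta)=\ind(\pi_1,\pi_2;\delta).
\end{equation}

\begin{lemma}\label{L:reciprocity}
Let $\pi_1$ and $\pi_2$ be of the form $\pi^\pm(\lambda)$, at least one of them being a discrete series. Then $E(\pi_1,\pi_2;\delta)=0$.
\end{lemma}

\begin{proof}
$E$ is symmetric in $\pi_1$ and $\pi_2$, so we may assume that $\pi_1$ is a discrete series. By \eqref{E:odd}, $E$ changes sign when $\pi_1$ or $\pi_2$ is twisted by $r$. It is unchanged when all three arguments are twisted. So it is unchanged when only $\delta$ is twisted.

By \eqref{E:rank} and the symmetry of $\rk$ and $T$, we also have $E(\pi_1,\pi_2;\delta)=E(\delta^\vee,\pi_2;\pi_1^\vee)$. By \eqref{E:odd} the right side changes sign when $\delta$ is twisted. Hence $E=0$.
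\end{proof}

The case of two limits of discrete series remains. We reach it by tensoring with $F_k=\bigwedge^k\bbC^{2n+1}$.

\begin{lemma}\label{L:translation}
Let $\pi_1$ be of the form $\pi^\pm(\lambda')$, and let $\pi_2$ be a limit of discrete series. Let $\delta=\pi^\pm(\lambda)$ with $\lambda_n\geq\frac32$. Then $\delta\otimes F_k$ is a direct sum of discrete series $\delta_i$, and
\[E(\pi_1\otimes F_k,\pi_2;\delta)=\sum_iE(\pi_1,\pi_2;\delta_i).\]
\end{lemma}

\begin{proof}
We have $\|F_k(g)\|=O(e^{t(g)})$. By Fact~\ref{F:tempered}(3) the matrix coefficients of $\delta\otimes F_k$ are square-integrable, which gives the first claim. Since $F_k$ is self-dual, \eqref{E:rank} gives
\[\rk(\pi_1\otimes F_k,\pi_2,\delta^\vee)=\rk(\pi_1,\pi_2,(\delta\otimes F_k)^\vee)=\sum_i\ind(\pi_1,\pi_2;\delta_i).\]
In view of \eqref{E:T3}, it suffices to prove
\begin{equation}\label{E:rkind}
\rk(V,\pi_2,\delta^\vee)=\ind(V,\pi_2;\delta)
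\end{equation}
for $V=\pi_1\otimes F_k$.

Let $V$ be any Hilbert representation of finite length with $\|V(g)\|=O(e^{t(g)})$. We use Herz's majorization argument. Embed $\pi_2$ in $I(\sigma_2,0)$, and view vectors of $V\otimes\pi_2$ as functions $f$ on $K$. Then pointwise
\[|(V\otimes\pi_2)(g)f|\leq\|V(g)\|\;I(1,0)(g)|f| .\]
So for a function $\phi$ on $G$ and a bi-$K$-invariant $h$ with $|\phi(g)|\,\|V(g)\|\leq h(g)$, we have
\begin{equation}\label{E:herz}
\|(V\otimes\pi_2)(\phi)\|\leq\|I(1,0)(h)\|=\int_Gh\,\Xi .
\end{equation}
Since $\lambda_n>1$, this is finite when $\phi$ is the complex conjugate of a $K$-finite matrix coefficient of $\delta$. By Schur orthogonality, the normalized coefficients for an orthonormal basis of $\delta$ act as matrix units. So $\rk(V,\pi_2,\delta^\vee)$ is the rank of one bounded idempotent $e_V$. Consequently it is additive along composition series of $V$.

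The representations $I(\sigma,\nu)$ with $0\leq\nu\leq1$, in the $L^2$-norm, satisfy our growth condition. Also $\|I(\sigma,\nu)(g)-I(\sigma,\nu')(g)\|\leq|\nu-\nu'|\,t(g)e^{t(g)}$. By the argument for \eqref{E:herz}, the idempotent $e_{I(\sigma,\nu)}$ is norm continuous in $\nu$, and so has constant rank. Now \eqref{E:rkind} holds for tempered irreducible $V$ by \eqref{E:rank}. Hence it holds for $I(\sigma,0)$, and then for $I(\sigma,\nu)$ with $0\leq\nu\leq1$.

The composition factors of $I(\sigma,\nu)$ other than the Langlands quotient are tempered or have a smaller parameter $\nu$. By induction, \eqref{E:rkind} holds for all Langlands quotients with $0<\nu\leq1$. The matrix coefficients of $\pi_1\otimes F_k$ are $O(e^{t(g)}\Xi(g))$, so each of its composition factors is such a quotient or is tempered. This proves \eqref{E:rkind}.
\end{proof}

\begin{lemma}\label{L:descent}
Let $c\in\frac12\bbZ_{\geq0}$. Let $e$ be an additive function on the span of the $W_\mu$ with $\mu_n\in c+\bbZ_{\geq0}$. If $e(W_\mu\cdot F_k)=0$ for all $k\geq0$ and all $\mu$ with $\mu_n\geq c+1$, then $e=0$.
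\end{lemma}

\begin{proof}
The hypothesis also holds with $\bigwedge^k\bbC^{2n}$ in place of $F_k$, because $F_k|_K=\bigwedge^k\bbC^{2n}+\bigwedge^{k-1}\bbC^{2n}$. We prove $e(W_\mu)=0$ by induction on the number $j$ of entries of $\mu$ equal to $c$. The case $j=0$ is the hypothesis for $k=0$.

For $j>0$, let $\mu'$ be obtained from $\mu$ by adding $1$ to its last $j$ entries. Every highest weight in $W_{\mu'}\otimes\bigwedge^j\bbC^{2n}$ differs from $\mu'$ by $\pm1$ in at most $j$ entries. So it has fewer than $j$ entries equal to $c$, unless it is $\mu$. The weight $\mu$ does occur, since it is dominant and $\mu-\mu'$ is an extremal weight of $\bigwedge^j\bbC^{2n}$. Hence $e(W_\mu)=0$.
\end{proof}

\begin{theorem}\label{T:discrete}
For every discrete series $\delta$,
\begin{equation}\label{E:discrete}
\mult(\delta)=T(\pi_1,\pi_2,\delta^\vee)-\sum_{\pi\in\Sigma}\mult(\pi)\langle d(\pi),d(\delta)\rangle .
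\end{equation}
Here $\langle d(\pi),d(\delta)\rangle=(-1)^{n-j}$ if $\pi$ is an end point $J(\sigma,j)$ with the infinitesimal character of $\delta$, and it is zero for all other $\pi\in\Sigma$.
\end{theorem}

\begin{proof}
If $\pi_1$ or $\pi_2$ is a unitary principal series, \eqref{E:discrete} follows from Lemma~\ref{L:index}. Otherwise both lie in $\cK$. By Lemma~\ref{L:index}(1) and Proposition~\ref{P:additive}, we must show that $E(\pi_1,\pi_2;\delta)=0$. By the remarks preceding \eqref{E:odd}, the symmetry in $\pi_1,\pi_2$, and Lemma~\ref{L:reciprocity}, we may assume that both are limits of discrete series. Let $\delta=\pi^\pm(\lambda)$.

Suppose first that $\lambda_n\geq\frac32$. Write $E(V,\pi_2;\delta)=e(d(V))$. For a discrete series $V$, Lemmas~\ref{L:reciprocity} and \ref{L:translation} give $e(d(V)F_k)=0$. By Lemma~\ref{L:descent} with $c=0$, we get $e(W_\mu)=0$ when $\mu_n=0$. Together with Lemma~\ref{L:reciprocity}, this shows that $E(\,\cdot\,,\pi_2;\delta)$ vanishes on all of $\cK$.

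Now define an additive function $e'$ by $e'(d(\pi^+(\lambda)))=E(\pi_1,\pi_2;\pi^+(\lambda))$ for $\lambda_n>0$. By what we have just proved and Lemma~\ref{L:translation}, $e'(W_\mu F_k)=0$ whenever $\mu_n\geq\frac32$. Lemma~\ref{L:descent} with $c=\frac12$ and $c=1$ gives $e'=0$. Twisting all three arguments by $r$ gives the case $\delta=\pi^-(\lambda)$.

For the last assertion, note that $d$ vanishes on complementary series. Let $J(\sigma,j)$ be an end point, with infinitesimal character $\lambda$. By the composition series of \cite[\S3.3]{LOY}, it equals $(-1)^{n-j}(\pi^+(\lambda)+\pi^-(\lambda))$ modulo principal series. Now apply \eqref{E:d}.
\end{proof}

\section{Decomposition of tensor products}\label{S:main}

Lemma~\ref{L:split} and Theorems~\ref{T:singular}, \ref{T:continuous} and \ref{T:discrete} together give the following.

\begin{theorem}\label{T:main}
Let $\pi_1$ and $\pi_2$ be non-trivial irreducible unitary representations of $\Spin(m+1,1)$, $m\geq2$. Then
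\[
\pi_1\otimes\pi_2\cong\bigoplus_{\sigma\in\widehat M}\int_{\nu>0}^\oplus I(\sigma,i\nu)^{\oplus n_\sigma}d\nu\;\oplus\;\bigoplus_{\pi\in\Sigma}\pi^{\oplus\mult(\pi)}\;\oplus\;\bigoplus_\delta\delta^{\oplus\mult(\delta)},
\]
with finite multiplicities given as follows.
\begin{enumerate}
\item $n_\sigma=\dim\Hom_{M'}(\sigma,\Psi(\pi_1)\otimes\Psi(\pi_2)^r)$, with $\Psi$ as in Fact~\ref{F:LOY}.
\item The numbers $\mult(\pi)$, $\pi\in\Sigma$, are determined by
\[\chi_{\pi_1}\chi_{\pi_2}\Sym(q)\equiv\sum_{\pi\in\Sigma}\mult(\pi)\chi_\pi,\]
with $\chi$ as in \eqref{E:chi}. Only finitely many are non-zero. All of them vanish unless $\pi_i=J(\sigma_i,\Delta_i)$ for $i=1,2$ and $\Delta_1+\Delta_2\leq m/2$.
\item The last sum is present only for odd $m$. It runs over the discrete series, and $\mult(\delta)$ is given by \eqref{E:T} and \eqref{E:discrete}.
\end{enumerate}
\end{theorem}

In the examples we write $(\ell)$ for the $M$-type $(\ell,0,\dots,0)$, and we assume $m\geq3$.

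\begin{example}
Let $\pi_i=J((0),\Delta_i)$ be spherical complementary series. Then $\Psi(\pi_i)=1$ and $d(\pi_i)=0$. The continuous spectrum consists of the $I((\ell),i\nu)$ with $\ell\geq0$, each with multiplicity one. There are no discrete series, because $\Psi(\delta)$ never contains the trivial representation. The left side of \eqref{E:sumrule} is $q^{\Delta_1+\Delta_2}\Sym(q)$. So the remaining summands are
\[J\bigl((\ell),\,\Delta_1+\Delta_2+\ell+2k\bigr),\qquad \ell,k\geq0,\quad\Delta_1+\Delta_2+\ell+2k<m/2,\]
each with multiplicity one. Discrete summands of this kind were constructed in \cite{Neretin,Zhang} for $\ell=0$.
\end{example}

\begin{example}
Let $\pi_1=\pi_2=J((1),1)$, the representation with non-zero $(\fg,K)$-cohomology in degree one. Again $\Psi(\pi_i)=1$, so the continuous spectrum is the same as in the previous example.

For $m=3$ no element of $\Sigma$ occurs, and $d(\pi_i)=-\mathsf S$. Formula \eqref{E:discrete} becomes $\mult(\delta)=\langle\mathsf S,d(\delta)\rangle$. So the discrete part consists of the two discrete series with trivial infinitesimal character, each occurring once.

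For $m=4$ there are no discrete series, and the left side of \eqref{E:sumrule} is $\equiv q^2\bigl((1,1)+(1,-1)\bigr)$. So the discrete part is a single copy of the tempered principal series $I((1,1),0)$.
\end{example}

\end{document}
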